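# The Sample Complexity of Learning from Any Family of Data Providers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the data-provider model of Kleinberg, Saberi, Tan and Velegkas. An unknown distribution on $[n]$ must be learned in total variation from conditional samples on the sets of a fixed family $\mathcal S$. They showed that the optimal rate of a learnable family lies between $\Omega(n/\varepsilon^2)$ and $\widetilde O(n^2/\varepsilon^2)$, and located it up to logarithms for particular families.

We determine the rate of *every* learnable family, up to a universal constant factor and an additive $\widetilde O(n^2/\varepsilon)$. It is $\rho(\mathcal S)/\varepsilon^2$, where $\rho(\mathcal S)$ is a max–min effective resistance of the co-occurrence graph.

We also address their open problem on logarithmic gaps. The worst-case rate is $\Theta(n^2/\varepsilon^2)$, pairwise queries have rate $\Theta(n/\varepsilon^2)$, and every rate in between occurs. For hierarchically comparable families the logarithms cannot all be removed: the worst-case rate is $\Theta(n\log n\log\log n/\varepsilon^2)$ once $\varepsilon\le(\log n)^{-3/2}$.

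## 1 Introduction

Training data often comes from several providers, each covering part of a population. A learner must decide how to divide its budget among them, and the best division depends on the very distribution it wants to learn.

Kleinberg, Saberi, Tan and Velegkas [KSTV26] model a provider as a set $S\subseteq[n]$ that answers each query with a sample from $p(\cdot\mid S)$. They prove that a family $\mathcal S$ permits PAC learning exactly when it is *complete*, meaning that every two elements lie in a common set. They also give a quadratic upper bound, a sufficient condition for a nearly linear rate, and examples with each exponent in between.

Two questions remain. Given a family, what is its rate? And which of the logarithmic factors in the known bounds are necessary?

### 1.1 Our Results

**The rate of an arbitrary family.** A target $p$ and a distribution $\mu$ over providers turn the co-occurrence graph into an electrical network with conductances
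$$c_{xy}=\sum_{S\ni x,y}\mu_S\,\frac{p_xp_y}{p(S)^2}.\tag{1}$$
The parameter $\rho(\mathcal S)$ measures the typical resistance of this network, for the worst $p$ and the best $\mu$ for that $p$ (Definition 1). Our main result, Theorem 3.1, shows that the optimal number of queries satisfies
$$c\,\frac{\rho(\mathcal S)}{\varepsilon^2}-\frac{2n^2}{\varepsilon}\ \le\ q^*_{\mathcal S}(\varepsilon)\ \le\ C\,\frac{\rho(\mathcal S)}{\varepsilon^2}+C\,\frac{n^2\log^2(n/\varepsilon)}{\varepsilon}.$$
The constants are universal. Nothing depends on the number of providers or on the smallest mass of the target.

**Sharp rates.** Section 4 treats the families studied in [KSTV26], using separate algorithms that avoid the additive $n^2/\varepsilon$. In the table, bounds without a stated range hold for all $\varepsilon$ below a universal constant. Previous bounds are from [KSTV26] unless marked.

| Query family | Previous upper bound | This paper |
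|---|---|---|
| Any given complete family | $O(n^2\log(1/\varepsilon)/\varepsilon^2)$ | $\Theta(\rho/\varepsilon^2)$ for $\varepsilon\le c\rho/(n\log n)^2$ |
| Worst complete family | $O(n^2\log(1/\varepsilon)/\varepsilon^2)$ | $\Theta(n^2/\varepsilon^2)$ |
| Block families, $1<\alpha<2$ | $\widetilde O(n^\alpha/\varepsilon^2)$ | $\Theta(n^\alpha/\varepsilon^2)$ |
| All pairs | $O(n\log n/\varepsilon^2)$ [CGK+26] | $\Theta(n/\varepsilon^2)$ |
| Worst hierarchically comparable family | $O(n\log^3n/\varepsilon^2)$ | $O(n\log^2n/\varepsilon^2)$, and $\Theta(n\log n\log\log n/\varepsilon^2)$ for $\varepsilon\le(\log n)^{-3/2}$ |

**Takeaways.**

- **The co-occurrence graph determines the rate once it is weighted.** At high accuracy, $\rho=\widetilde O(n)$ is necessary and sufficient for a nearly linear rate.
- **Pairs are as good as ordinary samples, but hierarchies need not be.** Even a tree of logarithmic depth can force an overhead larger than $\log n$.

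### 1.2 Related Work

**Data providers and conditional sampling.** The closest work is [KSTV26]. We use three of its results (Fact 2.1), and the walks of Section 4 generalize its Markov chain. Chierichetti et al. [CGK+26] learn the conditional laws on all subsets from $O(n\log n/\varepsilon^2)$ pair queries, which is optimal for that task. Theorem 4.3 shows that learning $p$ alone is strictly cheaper.

**Resistance and experimental design.** Hendrickx, Olshevsky and Saligrama [HOS19] showed that resistance governs Bradley–Terry estimation on a fixed comparison graph with bounded weight ratios. See [HLX26] for recent fixed-design results. Choosing conductances to minimize resistance is studied in [GBS08], and choosing a design from a pilot estimate is a standard strategy [CKNS15]. Our setting requires bounds that are uniform over all families and all targets, including targets whose likelihood is arbitrarily ill-conditioned.

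**Techniques.** We borrow several classical ideas:

- exponential weights for logistic models [FKL+18] and Hellinger bounds for tempered posteriors [Zha06];
- Le Cam's one-step estimator and Caccioppoli's energy estimate;
- the prior used with the van Trees inequality [GL95];
- the variance bound for reversible chains [KV86];
- median elimination [EMM02].

## 2 Preliminaries

Throughout, $n\ge2$, $\varepsilon\in(0,1/2)$, and $\mathcal S$ is complete. For each pair, fix $W_{xy}=W_{yx}\in\mathcal S$ containing $x$ and $y$. A query to $S$ returns a fresh sample from $p_S:=p(\cdot\mid S)$, or a uniform element of $S$ if $p(S)=0$.

Let $q^*_{\mathcal S}(\varepsilon)$ be the least number of adaptive queries with which some learner achieves $d_{\rm TV}(\widehat p,p)\le\varepsilon$ with probability at least $2/3$ for every $p$. We write $h^2(a,b)=\sum_x(\sqrt{a_x}-\sqrt{b_x})^2$.

In upper bounds we may assume that $p$ has full support. Indeed, all response laws of $(1-\eta)p+\eta\cdot\mathrm{Unif}$ converge to those of $p$ as $\eta\to0$, so a guarantee with a fixed query budget passes to the limit.

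**Fact 2.1** ([KSTV26, Theorem 4.1, proof of Theorem 4.2, Lemma C.1]).

(a) For small $\varepsilon$, every family has $q^*_{\mathcal S}(\varepsilon)=\Omega(n/\varepsilon^2)$.

(b) With $t$ queries one can produce a sample whose law is within $e^{-t/n}$ of $p$ in total variation.

(c) Partition $[n]$ into a point $o$ and nonempty blocks $A_1,B_1,\dots,A_m,B_m$, with $m$ at least a universal constant. The *block family* consists of the blocks and the sets $\{o\}\cup A_j\cup B_j\cup A_k\cup B_k$ for $j<k$. It is complete and needs $\Omega((n+m^2)/\varepsilon^2)$ queries for small $\varepsilon$.

An *energy* is a form $\mathcal D(f)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2$ with $c_{xy}\ge0$. We write $\mathcal D(f,g)$ for its bilinear form. Given a full-support $p$, let
$$R_x(p,\mathcal D)=\sup_f\frac{(f(x)-\mathbb E_pf)^2}{\mathcal D(f)},$$
with $0/0=0$. This is the least energy of a unit current that enters at $x$ and leaves according to $p$.

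A *design* is a distribution $\mu$ on $\mathcal S$. Its energy $\mathcal E_{p,\mu}(f)=\sum_S\mu_S\operatorname{Var}_{p_S}(f)$ has the conductances (1).

**Definition 1 (Resistance of a query family).**
$$\rho(\mathcal S)=\sup_{p\text{ of full support}}\ \inf_\mu\ \Big(\sum_xp_x\sqrt{R_x(p,\mathcal E_{p,\mu})}\Big)^2 .$$

**Proposition 2.2.** Every full-support $p$ has a design $\mu^0$ with $\mathcal E_{p,\mu^0}\ge\operatorname{Var}_p/n$. Moreover, $n/4\le\rho(\mathcal S)\le n^2$.

*Proof.* Choose the pair $\{x,y\}$ with probability $(p_x+p_y)/(n-1)$ and use $W_{xy}$. The variance of $f$ under $p_{W_{xy}}$ is at least $\frac{p_xp_y}{p_x+p_y}(f(x)-f(y))^2$. Summing over pairs gives the first claim. Hence $R_x\le n/p_x$, and $\rho\le n^2$ follows from $\sum_x\sqrt{p_x}\le\sqrt n$.

For the lower bound, take $p$ uniform and put $d_x=\sum_S\mu_Sp_S(x)$, so that $\sum_xd_x=1$. The function $\mathbf 1_x$ gives $R_x\ge1/(4d_x)$, and Jensen's inequality finishes the proof. ∎

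Two standard lemmas appear in Appendix A.

## 3 Resistance and Sample Complexity

The energy $\mathcal E_{p,\mu}$ is the Fisher information about $\log p$ in one query. This suggests the rate $\rho/\varepsilon^2$, but there are two obstacles. The best design can depend on ratios between arbitrarily small masses, which an estimate in total variation does not reveal. For the same reason, we cannot linearize the model uniformly around such an estimate.

We therefore look for a pilot distribution that predicts well *on its own design*, and show that this weak guarantee suffices for one linear correction.

**Theorem 3.1 (Rate of an arbitrary family).** There are universal constants $c,C>0$ such that every complete family, with $\rho=\rho(\mathcal S)$, satisfies
$$c\,\frac{\rho}{\varepsilon^2}-\frac{2n^2}{\varepsilon}\le q^*_{\mathcal S}(\varepsilon)\le C\,\frac{\rho}{\varepsilon^2}+C\,\frac{n^2\log^2(n/\varepsilon)}{\varepsilon}.$$
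In particular, $q^*_{\mathcal S}(\varepsilon)=\Theta(\rho/\varepsilon^2)$ whenever $\varepsilon\le c'\rho/(n\log n)^2$, for a universal $c'>0$.

### 3.1 The Learner

Fix $T\ge2$, and put $\tau=\lceil n\log(200T)\rceil$ and $B=n\log(nT)$. For now we also allow queries to $[n]$. We simulate them at the end.

For each full-support $w$, choose a design $\mu(w)$ with $\sum_xw_x\sqrt{R_x(w,\mathcal E_{w,\mu(w)})}\le\sqrt{2\rho}$, and set
$$\nu(w)=(1-1/\tau)\,\mu(w)+(1/\tau)\,\delta_{[n]}.$$
For $\theta\in\mathbb R^n$, let $w^\theta$ be the distribution with $w^\theta_x\propto e^{\theta_x}$.

**Algorithm 1.**

1. For $t=1,\dots,T$, let $\Pi_t$ be the density on $[-B,0]^n$ proportional to $\prod_{s<t}w^\theta_{S_s}(Y_s)^{1/2}$, and let $\bar\theta_t$ be its mean. Query $S_t\sim\nu(w^{\bar\theta_t})$ and receive $Y_t$.
2. Choose $t\in[T]$ uniformly. Set $w=w^{\bar\theta_t}$, $\nu=\nu(w)$ and $\mathcal D=\mathcal E_{w,\nu}$. Let $g_x$ be the Green functions of $(w,\mathcal D)$ from Lemma A.1.
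3. Make $T$ independent queries $S\sim\nu$. For each response $Y$, form the vector $\xi$ with $\xi_x=w_x\,(g_x(Y)-\mathbb E_{w_S}g_x)$.
4. Let $\widetilde p$ be $w$ plus the average of these vectors. Output a distribution closest to $\widetilde p$ in $\ell_1$.

We measure the quality of the pilot $w$ by
$$\phi=\sum_S\nu_S\,h^2(w_S,p_S).$$

### 3.2 Finding a Pilot

Exponential weights ensures that a random $\theta\sim\Pi_t$ predicts well. We need this for the mean, because the mean selects the design. We use Grünbaum's inequality [LV07]: a log-concave density gives probability at least $1/e$ to every closed halfspace containing its mean.

**Lemma 3.2 (The mean predicts well).** Let $\Pi$ be a log-concave density with mean $\bar\theta$, and let $r$ be a distribution with support $S$. Then
$$h^2(w^{\bar\theta}_S,r)\le160\,\mathbb E_{\theta\sim\Pi}\,h^2(w^\theta_S,r).$$

*Proof.* Write $q=w^\theta_S$, $b=w_S^{\bar\theta}$ and $\eta=\mathbb E\,h^2(q,r)$. Since $h^2\le2$, we may assume $\eta<1/64$.

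Call $y\in S$ *good* if $\Pr[q_y<r_y/4]\le1/8$. Any other $y$ contributes at least $r_y/32$ to $\eta$. The good elements therefore have $r$-mass at least $1/2$.

Let $\sigma(q,r)=1-\langle\sqrt q,\sqrt r\rangle^2$, the squared distance from $\sqrt r$ to the line spanned by $\sqrt q$. Then $h^2/2\le\sigma\le h^2$, and
$$2\sigma(q,r)=\sum_{x,y}q_y\Big(\sqrt{r_yq_x/q_y}-\sqrt{r_x}\Big)^2.$$

Fix $x$ and a good $y$. The expression in parentheses is monotone in $\theta_x-\theta_y$. So, on a halfspace containing $\bar\theta$, its square is at least its value at $q=b$. With probability at least $1/e-1/8>1/5$, this holds together with $q_y\ge r_y/4$. The $(x,y)$ term thus has expectation at least
$$\frac{r_y}{20}\Big(\sqrt{r_y/b_y}\,\sqrt{b_x}-\sqrt{r_x}\Big)^2.$$
Summing over $x$ gives at least $r_y\sigma(b,r)/20$. Summing over good $y$ gives $2\eta\ge\sigma(b,r)/40\ge h^2(b,r)/80$. ∎

**Lemma 3.3 (Pilot error).** $\mathbb E\phi=O(n\log(nT)/T)$.

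*Proof.* Let
$$Z_t=\mathbb E_{\theta\sim\Pi_1}\prod_{s<t}\big(w^\theta_{S_s}(Y_s)/p_{S_s}(Y_s)\big)^{1/2}.$$
Given the past and $S_t$, the ratio $Z_{t+1}/Z_t$ has mean $1-\frac12\mathbb E_{\Pi_t}h^2(w^\theta_{S_t},p_{S_t})$. Each $\Pi_t$ is log-concave, since $\log w^\theta_S(y)$ is concave in $\theta$. Using $\log z\le z-1$ and Lemma 3.2, and summing over $t$, we get
$$T\,\mathbb E\phi\le-320\,\mathbb E\log Z_{T+1}.$$

It remains to bound $Z_{T+1}$ from below. Sort the numbers $\log p_x$, shrink every consecutive gap exceeding $\log(nT)$ to that value, and translate the largest number to $0$. Call the result $\theta^*$.

Let $o$ be a heaviest element of a set $S$. For $y\in S$ we have $e^{\theta^*_y-\theta^*_o}\ge p_y/p_o$, with equality unless $e^{\theta^*_y-\theta^*_o}\le1/(nT)$. Hence $w^{\theta^*}_S\ge p_S/(1+1/T)$ pointwise.

It follows that $w^\theta_S\ge e^{-2/T}p_S$ for all $S$ and all $\theta$ in the cube $\theta^*+[-1/T,0]^n$. This cube lies in $[-B,0]^n$, so $Z_{T+1}\ge e^{-1}(TB)^{-n}$. ∎

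### 3.3 Correcting the Pilot

The next lemma shows that the bias is quadratic in the pilot's Hellinger error. It assumes no bound on the ratios $p_x/w_x$.

**Lemma 3.4 (Bias).** Conditionally on $w$, we have $\|w+\mathbb E\xi-p\|_1=O(\tau\phi)$.

*Proof.* Fix $a:[n]\to[-1,1]$ and let $f=\sum_xa_xw_xg_x$. By Lemma A.1,
$$\|f\|_\infty\le2\tau,\qquad\mathcal D(f,k)=\operatorname{Cov}_w(a,k)\quad\text{for all }k.\tag{2}$$
We must show that
$$I:=\langle a,\mathbb E\xi\rangle=\sum_S\nu_S(\mathbb E_{p_S}f-\mathbb E_{w_S}f)$$
equals $\mathbb E_pa-\mathbb E_wa+O(\tau\phi)$.

Below, $c_{xy}$ are the conductances of $\mathcal D$, unlabelled sums are over pairs $x<y$, and $\nabla f=f(x)-f(y)$. Put
$$u=\frac pw,\qquad v=2\,\frac{u-1}{u+1},\qquad J_{xy}=2\,\frac{u_x-u_y}{u_x+u_y}.$$

**Step 1: one set at a time.** Fix $S$ and let $s=p_S/w_S$. Then
$$\mathbb E_{p_S}f-\mathbb E_{w_S}f=\sum w_S(x)w_S(y)\,\nabla s\,\nabla f.$$
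For $x,y\in S$, let $e_{xy}=(\sqrt{s_x}-1)^2+(\sqrt{s_y}-1)^2$. Since $s$ is proportional to $u$ on $S$,
$$J_{xy}=\frac{2\nabla s}{s_x+s_y},\qquad\nabla s-J_{xy}=\frac{(s_x-1)^2-(s_y-1)^2}{s_x+s_y}.$$
If $s_x+s_y\ge1$, these give $J_{xy}^2\le16e_{xy}$ and $|\nabla s-J_{xy}|\le4e_{xy}$. Otherwise $e_{xy}\ge1/12$, and both quantities are at most $4$.

Also $\sum w_S(x)w_S(y)e_{xy}\le h^2(w_S,p_S)$. Averaging over $S\sim\nu$ therefore yields
$$I=\sum c_{xy}J_{xy}\nabla f+O(\tau\phi),\qquad\sum c_{xy}J_{xy}^2=O(\phi).\tag{3}$$

**Step 2: the main term.** Direct calculation gives $\nabla v=J_{xy}(1-v_xv_y/4)$. Since $|v|\le2$, it follows from (3) that $\mathcal D(v)=O(\phi)$ and
$$I=\mathcal D(f,v)+\tfrac14\sum c_{xy}J_{xy}v_xv_y\nabla f+O(\tau\phi).\tag{4}$$

Because $\nu_{[n]}\ge1/\tau$, we have $\mathbb E_w(\sqrt u-1)^2=h^2(w,p)\le\tau\phi$. Both $|u-1-v|$ and $v^2$ are at most $8(\sqrt u-1)^2$. Thus $\mathbb E_wv^2=O(\tau\phi)$, and by (2),
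$$\mathcal D(f,v)=\operatorname{Cov}_w(a,u)+O(\tau\phi)=\mathbb E_pa-\mathbb E_wa+O(\tau\phi).$$

**Step 3: the remainder.** Let $A=\sum c_{xy}\frac{v_x^2+v_y^2}2(\nabla f)^2$. We have the product rule
$$\nabla(v^2f)=\frac{v_x^2+v_y^2}2\,\nabla f+\frac{f(x)+f(y)}2\,(v_x+v_y)\,\nabla v.$$
Multiply by $c_{xy}\nabla f$ and sum. By (2) and Cauchy–Schwarz,
$$A\le|\operatorname{Cov}_w(a,v^2f)|+4\tau\sqrt{A\,\mathcal D(v)}=O\big(\tau^2\phi+\tau\sqrt{A\phi}\big).$$
Hence $A=O(\tau^2\phi)$. Since $v_x^2v_y^2\le2(v_x^2+v_y^2)$, Cauchy–Schwarz and (3) bound the middle term of (4) by $O(\sqrt{\phi A})=O(\tau\phi)$. ∎

*Proof of the upper bound in Theorem 3.1.* Condition on $w$. Call a response *atypical* if $p_S(Y)>4w_S(Y)$. Such a $Y$ contributes at least $p_S(Y)/4$ to $h^2(w_S,p_S)$, so atypical responses have probability at most $4\phi$.

Split $\xi$ according to whether the response is typical. Lemma A.1 gives $\|\xi\|_1\le4\tau$. The centered atypical part therefore adds $O(\tau\phi)$ to the expected $\ell_1$ error. Coordinate $x$ of the typical part has second moment at most
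$$4w_x^2\,\mathcal D(g_x)=4w_x^2R_x(w,\mathcal D)\le8w_x^2R_x(w,\mathcal E_{w,\mu(w)}).$$
Sum the standard deviations of the averaged coordinates, and apply Lemmas 3.3 and 3.4:
$$\mathbb E\|\widetilde p-p\|_1\le4\sqrt{\rho/T}+O(\tau\,\mathbb E\phi)=4\sqrt{\rho/T}+O\big(n^2\log^2(nT)/T\big).$$
This is at most $\varepsilon/10$ when $T$ is a large constant times $\rho/\varepsilon^2+n^2\log^2(n/\varepsilon)/\varepsilon$. The output satisfies $d_{\rm TV}(\widehat p,p)\le\|\widetilde p-p\|_1$, so it fails with probability at most $1/10$.

Finally, simulate each query to $[n]$ with $\tau$ queries, using Fact 2.1(b). This changes the law of the execution by at most $2Te^{-\tau/n}\le1/100$ in total variation. The expected number of queries is at most $4T$. Aborting after $400T$ queries adds failure probability at most $1/100$. ∎

### 3.4 The Matching Lower Bound

We fix a prior first, and then choose perturbations that the learner's average design cannot detect. The lemma is stated generally because we reuse it in Section 4.3.

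**Lemma 3.5.** Let $p$ have full support, and let $\psi_1,\dots,\psi_k:[n]\to\mathbb R$ satisfy $\sum_j|\psi_j|\le1$ pointwise. Call $\sum_ja_j\psi_j$ *admissible* if $\|a\|_2\le1$. Suppose that for every design $\mu$ there are admissible functions $(v_x)_{x\in[n]}$, with $v_x$ maximized at $x$, such that
$$\mathcal E_{p,\mu}(v_x)\le1/T\ \text{ for all }x,\qquad\sum_xp_x\big(v_x(x)-\mathbb E_pv_x\big)\ge\Delta>0.$$
Then $q^*_{\mathcal S}(c_0\Delta)>T$ for a universal $c_0>0$.

*Proof.* Let $p^\zeta\propto p\exp(\sum_j\zeta_j\psi_j)$. If $\|\zeta\|_\infty\le2$, then $p^\zeta_S/p_S\in[e^{-4},e^4]$ for every nonempty $S\subseteq[n]$.

Draw $\zeta$ from the density $\prod_j\cos^2(\pi\zeta_j/2)$ on $[-1,1]^k$. Its coordinate scores are independent and centered, with variance $\pi^2$. Translating it by $b$ therefore moves it by at most $\pi\|b\|_2/2$ in total variation.

Fix a learner making $T$ queries. Let $\mu_S$ be the expected fraction of its queries made to $S$ when the target is the random $p^\zeta$. Take the functions $v_x$ for this design. For a small constant $\gamma\in(0,1)$, put
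$$d_x=\tfrac12\gamma e^{-8}p_x\big(v_x(x)-\mathbb E_pv_x\big).$$

Fix $x$, and let $a$ be the coefficient vector of $v_x$. Since $v_x(x)-v_x\ge0$, for $t\in[0,\gamma]$ we have
$$\frac{d}{dt}p_x^{\zeta+ta}=p_x^{\zeta+ta}\,\mathbb E_{p^{\zeta+ta}}[v_x(x)-v_x]\ge2d_x/\gamma.$$
So the events $E_0=\{|\widehat p_x-p_x^\zeta|<d_x\}$ and $E_1=\{|\widehat p_x-p_x^{\zeta+\gamma a}|<d_x\}$ are disjoint. Moreover,
$$D_{\rm KL}(p_S^\zeta\,\|\,p_S^{\zeta+\gamma a})=\int_0^\gamma(\gamma-t)\operatorname{Var}_{p_S^{\zeta+ta}}(v_x)\,dt\le e^4\gamma^2\operatorname{Var}_{p_S}(v_x).$$
By the chain rule, the divergence between the two transcript laws, averaged over $\zeta$, is at most $e^4\gamma^2T\mathcal E_{p,\mu}(v_x)\le e^4\gamma^2$.

Let $s=\Pr[E_0]$ when the target is $p^\zeta$. Now run the learner on $p^{\zeta+\gamma a}$ instead. By Pinsker's inequality, $E_0$ has probability at least $s-O(\gamma)$. By the translation bound, so does $E_1$. Disjointness gives $s\le0.55$ for small $\gamma$.

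Thus, under the target $p^\zeta$, the variable $V=\sum_xd_x\mathbf 1\{|\widehat p_x-p^\zeta_x|\ge d_x\}$ has mean at least $0.45\sum_xd_x$. It never exceeds $\sum_xd_x$, so
$$\Pr\Big[V>0.1\sum_xd_x\Big]\ge0.35/0.9>1/3.$$
Since $\|\widehat p-p^\zeta\|_1\ge V$, the lemma follows. ∎

*Proof of the lower bound in Theorem 3.1.* Choose $p$ for which the infimum in Definition 1 is at least $\rho/2$, and take $\psi_z=\mathbf 1_z$ for $z\in[n]$.

Given $\mu$, let $\mathcal D=\mathcal E_{p,\mu}+\operatorname{Var}_p/n$, with resistances $R_x$ and Green functions $g_x$. Proposition 2.2 gives $\mathcal D\le2\mathcal E_{p,(\mu+\mu^0)/2}$, so $\sum_xp_x\sqrt{R_x}\ge\sqrt\rho/2$. Set
$$v_x=\min\big\{(TR_x)^{-1/2},\ \|g_x\|_1^{-1}\big\}\,g_x.$$
By Lemma A.1, $v_x$ is admissible, is maximized at $x$, and has energy at most $1/T$. The inequality $\min(\alpha,\beta)\ge\alpha-\alpha^2/\beta$ gives
$$v_x(x)-\mathbb E_pv_x=\min\Big\{\sqrt{R_x/T},\ \frac{R_x}{\|g_x\|_1}\Big\}\ge\sqrt{R_x/T}-\frac{\|g_x\|_1}T.$$

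Lemma A.1 also gives $\sum_xp_x\|g_x\|_1\le2n^2$. By Lemma 3.5, every $T\ge q^*_{\mathcal S}(\varepsilon)$ must therefore satisfy
$$\tfrac12\sqrt{\rho/T}-2n^2/T\le\varepsilon/c_0.$$
Taking $T=q^*_{\mathcal S}(\varepsilon)+\lceil n^2/\varepsilon\rceil$ yields $T=\Omega(\rho/\varepsilon^2)$, as required. ∎

## 4 Sharp Rates for Structured Families

When good queries can be found directly, the pilot is unnecessary. We run one random walk, never restart it, and output the fraction of time it spends at each element.

A *move* is a triple $(A,W,\lambda)$ with $A\subseteq W\in\mathcal S$ and $\lambda>0$. While the walker is in $A$, it queries $W$ at Poisson rate $\lambda$, and jumps to the response if the response lies in $A$. The resulting jump rate from $x\in A$ to $y\in A$ is $\lambda p_y/p(W)$. Any collection of moves thus gives a chain reversible for $p$. Its Dirichlet form and stationary query rate are
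$$\mathcal D(f)=\sum_{\text{moves}}\frac\lambda{p(W)}\sum_{\{x,y\}\subseteq A}p_xp_y(f(x)-f(y))^2\qquad\text{and}\qquad\sum_{\text{moves}}\lambda\,p(A).$$

**Lemma 4.1.** Suppose the chain is irreducible, its query rate is at most $\Lambda$, and $\sum_{x\in G}p_xR_x(p,\mathcal D)\le M$ for some set $G$ with $p(G)\ge1-\varepsilon/100$. Given $\Lambda$ and $M$, one can learn $p$ to error $\varepsilon$ with probability $0.9$ using $O(n+\Lambda M/\varepsilon^2)$ queries.

*Proof.* By Lemma A.2 and Cauchy–Schwarz, the occupation measure of the stationary chain up to time $t$ satisfies
$$\mathbb E\|\widehat p-p\|_1\le\sum_{x\in G}p_x\sqrt{2R_x/t}+2p(G^c)\le\sqrt{2M/t}+\varepsilon/50.$$
Take $t=5000M/\varepsilon^2$, and abort after $100\Lambda t$ queries. By Markov's inequality, the failure probability is at most $0.03$. Fact 2.1(b) supplies a start within $0.01$ of stationarity using $5n$ queries. ∎

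### 4.1 Worst-Case and Intermediate Families

**Theorem 4.2.** Every complete family has $q^*_{\mathcal S}(\varepsilon)=O(n^2/\varepsilon^2)$. For large $n$ and every $N\in[n,n^2]$, some family has $q^*_{\mathcal S}(\varepsilon)=\Theta(N/\varepsilon^2)$ for all $\varepsilon$ below a universal constant.

*Proof.* The moves $(\{x,y\},W_{xy},1/n)$ have query rate at most $1$ and $\mathcal D\ge\operatorname{Var}_p/n$. So $p_xR_x\le n$, and Lemma 4.1 applies with $M=n^2$.

For the second claim, take a block family with $m=\Theta(\sqrt N)$. Fact 2.1(c) is the lower bound. Contracting the blocks gives a complete family on $2m+1$ points, so the first claim learns the block masses with $O(m^2/\varepsilon^2)$ queries. Within a block $A$, we reach expected error $\varepsilon/100$ with $O(|A|/\varepsilon^2)$ direct queries. The total error is at most the error in the block masses plus the mass-weighted average of the errors within blocks. ∎

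### 4.2 Pairwise Queries

A heavy element gains little from uniformly chosen opponents, because it almost always wins. We first group the elements into nested leagues, so that nearly every element has a league in which it often loses.

**Theorem 4.3.** For $\mathcal S=\binom{[n]}2$ and all $\varepsilon$ below a universal constant, $q^*_{\mathcal S}(\varepsilon)=\Theta(n/\varepsilon^2)$.

*Proof.* The lower bound is Fact 2.1(a).

**Building the leagues.** Let $V_0=[n]$. For $x\in V_j$, define the losing probability
$$s_j(x)=\frac1{|V_j|}\sum_{y\in V_j}\frac{p_y}{p_x+p_y}.$$
Estimate it within $1/8$, with failure probability $\delta_j=c\varepsilon2^{-j}$, from $O(\log(1/\delta_j))$ random comparisons. A comparison of $x$ with itself is a fair coin. Let $V_{j+1}$ contain the elements whose estimate is at most $1/4$. Abort if $|V_{j+1}|>0.9|V_j|$, and stop when the set is empty. This costs $O(n\log(1/\varepsilon))$ queries.

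The mean of $s_j$ on $V_j$ is $1/2$, so at most $4/5$ of the elements have $s_j\le3/8$. An abort at level $j$ thus requires a tenth of the estimates to fail, which has probability at most $10\delta_j$.

Let $G$ contain the elements with no failed estimate, and fix a heaviest element $o$. Each element lies outside $G$ with probability at most $2c\varepsilon$. For small $c$, with probability $0.9$ there is no abort, $o\in G$, and $p(G)\ge1-\varepsilon/100$. Assume this.

**The walk.** For every $j$ and every pair in $V_j$, use the move $(\{x,y\},\{x,y\},(j+1)^{-2}/|V_j|)$. The query rate is at most $2$, and level $0$ gives $\mathcal D\ge\operatorname{Var}_p/n$.

For $x\in G$, let $j$ be the first level with $x\in V_j$ and $s_j(x)\ge1/8$. It exists because $x$ is eventually dropped. At earlier levels $i$ we have $s_i(o)\le s_i(x)<1/8$, so $o\in V_j$.

Multiply the inequality $(f(x)-f(o))^2\le2(f(x)-f(y))^2+2(f(y)-f(o))^2$ by $\frac{p_xp_y}{p_x+p_y}$, which is at most $\frac{p_op_y}{p_o+p_y}$. Averaging over $y\in V_j$ gives
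$$(f(x)-f(o))^2\le r_x\mathcal D(f),\qquad r_x=32(j+1)^2/p_x.$$
Since $|V_j|\le0.9^jn$, we have $\sum_{x\in G}p_xr_x=O(n)$. Hence $(f(o)-\mathbb E_{p_G}f)^2=O(n)\,\mathcal D(f)$. Also,
$$(\mathbb E_{p_G}f-\mathbb E_pf)^2\le\operatorname{Var}_p(f)/p(G)\le2n\,\mathcal D(f).$$
Thus $R_x\le3r_x+O(n)$ on $G$, and Lemma 4.1 applies with $M=O(n)$. ∎

### 4.3 The Cost of Hierarchical Comparability

**Definition 2** ([KSTV26]). A *witness tree* for $\mathcal S$ is a binary tree of subsets with root $[n]$ and singleton leaves, such that:

- each internal node is partitioned by its children;
- any two elements of a node $C$ lie in some $W\in\mathcal S$ with $W\subseteq C$.

The family is *hierarchically comparable* if it has a witness tree of depth $O(\log n)$.

Using a witness at every level multiplies the query rate by the depth $D$. We slow down those witnesses that mostly repeat the content of their ancestors' witnesses. The same overlap gives shortcuts up the tree, and these compensate for the slowdown.

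**Theorem 4.4.** If $\mathcal S$ has a witness tree of depth $D\ge2$, then
$$q^*_{\mathcal S}(\varepsilon)=O\Big(\min\Big\{\frac{nD^2}{\varepsilon^2},\ \frac{nD\log D}{\varepsilon^2}+nD^3\log n\Big\}\Big).$$

*Proof.* **The first bound.** For each internal node $C$ and each pair in $C$, use the move $(\{x,y\},W,1/|C|)$ with a witness $W\subseteq C$. The query rate is at most $D$, and
$$\mathcal D(f)\ge\sum_C\frac{p(C)}{|C|}\operatorname{Var}_{p_C}(f).$$
For a child $C'$ of $C$, we have $(\mathbb E_{p_{C'}}f-\mathbb E_{p_C}f)^2\le\frac{p(C)}{p(C')}\operatorname{Var}_{p_C}(f)$. Cauchy–Schwarz gives $R_x\le\sum|C|/p(C')$, summed over the parent–child pairs on the path to $x$. Hence $\sum_xp_xR_x\le2nD$, and Lemma 4.1 applies.

**Choosing witnesses for the second bound.** We select a champion $r(C)$ of each node, starting from $r(\{x\})=x$. At an internal node $C$, choose $W_C\in\mathcal S$ with $W_C\subseteq C$ containing the champions of both children. Query it $O(|C|D^2\log n)$ times, and promote the champion seen more often.

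Suppose the heavier candidate has mass at least $e^{-1}\max_{x\in C}p_x$. Each query then returns it with probability at least $1/(e|C|)$. By a Chernoff bound, the promotion loses a factor of at most $e^{1/D}$, except with probability $1/(100n)$. Induction on height shows that, with probability $0.99$,
$$p_{r(C)}\ge p_x/e\qquad\text{for all nodes }C\text{ and all }x\in C.\tag{5}$$

**Choosing rates.** The internal nodes with $z\in W_C$ lie on the path from the root to $z$. Number them $i(z,C)=1,2,\dots$ from the top, and let
$$j_C=\mathbb E_{z\sim p_{W_C}}\,i(z,C)\in[1,D].$$
With $O(D\log n)$ queries per node we find rates $\lambda_C\in[1/j_C,4/j_C]$, with probability $0.99$. The preparation costs $O(nD^3\log n)$ queries in total.

Use the moves $(W_C,W_C,\lambda_C)$. By Jensen's inequality, the query rate is at most
$$4\sum_C\sum_{z\in W_C}\frac{p_z}{i(z,C)}\le4(1+\log D).$$
Writing $f_C=\mathbb E_{p_{W_C}}f$, we also have
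$$\mathcal D(f)\ge\sum_C\sum_{z\in W_C}\frac{p_z}{j_C}(f(z)-f_C)^2.\tag{6}$$

**Bounding resistance.** Fix $x$. We build a random path from $x$ to the root that alternates between elements and internal nodes. It first goes from $x$ to the parent of $\{x\}$. At a non-root node $C$, draw $z\sim p_{W_C}$ and let $i=i(z,C)$.

- If $i\ge2$, pass through $z$ to the node $C'$ with $i(z,C')=\lfloor i/2\rfloor$.
- If $i=1$, pass through $r(C)$ to the parent of $C$.

Either step climbs at least $i/2$ levels, and all visited nodes contain $x$. If $a_C$ is the probability of visiting $C$, it follows that $\sum_Ca_Cj_C\le2D+1\le3D$.

Let $\varphi(z,C)$ be the expected number of steps between $z$ and $C$. Then $\sum_z\varphi(z,C)\le2a_C$. We claim that
$$\varphi(z,C)\le3e\,p_z/p_x.$$
If $z$ is the champion of a node containing $x$, this follows from $\varphi\le2$ and (5). Otherwise, $z$ must have been drawn at $C$ or at one of the at most two nodes that it numbers $2i(z,C)$ and $2i(z,C)+1$. By (5), each such draw has probability at most $ep_z/p_x$. This proves the claim.

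Telescoping along the path gives $|f(x)-f_{[n]}|\le\sum_{z,C}\varphi(z,C)\,|f(z)-f_C|$. By Cauchy–Schwarz and (6),
$$(f(x)-f_{[n]})^2\le\mathcal D(f)\sum_{z,C}\frac{\varphi(z,C)^2j_C}{p_z}\le\frac{18eD}{p_x}\,\mathcal D(f).$$
Averaging over $x\sim p$ gives $(\mathbb E_pf-f_{[n]})^2\le18enD\,\mathcal D(f)$. Therefore $\sum_xp_xR_x=O(nD)$, and Lemma 4.1 gives the second bound. ∎

**Why the factor $\log D$ is necessary.** Consider a chain of tree nodes whose witnesses all contain the same large block. If the $i$-th side branch has relative size about $1/i^2$, the square roots of the sizes form a harmonic series. We repeat this pattern recursively and keep only the branches of typical depth.

**Theorem 4.5.** For every large $n$, some family with a witness tree of depth at most $2\log_2n$ satisfies
$$q^*_{\mathcal S}(\varepsilon)=\Omega(n\log n\log\log n/\varepsilon^2)\qquad\text{for all }\varepsilon\le1/\log n.$$
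This matches Theorem 4.4 when $\varepsilon\le(\log n)^{-3/2}$.

*Proof.* **The family.** Let $m$ be the largest integer with $L:=2m\log m\le\frac14\log_2n$. Give a word $u$ over the alphabet $[m]$ the weight
$$\beta(u)=\prod_\ell\frac1{u_\ell(u_\ell+1)}.$$
The extensions of $u$ of any fixed length have total weight at most $\beta(u)$.

Let $\mathcal W$ be the set of words of length $m$ whose letters sum to a value in $[L/4,L]$. All words of length $m$ together have weight $(m/(m+1))^m>1/e$. Under the normalized weights, the letters are independent, with mean $(1+o(1))\log m$ and variance at most $m+1$. Chebyshev's inequality gives $\beta(\mathcal W)\ge1/3$ for large $n$.

For each prefix $u$ of a word in $\mathcal W$, create a block $B_u$. Its size is $\lfloor n\beta(u)/2\rfloor$ if $u\in\mathcal W$, and $\lfloor n\beta(u)/(2m)\rfloor$ otherwise. Since $\beta(u)\ge4^{-L}\ge n^{-1/2}$, rounding loses at most a factor of $2$. The sizes sum to at most $n$, and we put the remaining elements in $B_\emptyset$.

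Let $A_u$ be the union of the blocks whose labels extend $u$, including $B_u$. For nonempty $u$ we have $|A_u|\le n\beta(u)\le n/2$. The family contains one set for each pair $x,y$:

- $\{x,y\}$, if the two elements share a block;
- $\{x,y\}\cup B_u$ otherwise, where $u$ is the longest common prefix of their labels.

To obtain a witness tree, split the sets $A_{ui}$ off $A_u$ one at a time, in increasing order of $i$, until $B_u$ remains. Recurse, and split each block evenly. The depth is at most $L+m+\lceil\log_2n\rceil\le2\log_2n$. Every node that contains a pair of the second kind also contains its block $B_u$.

**The perturbations.** Let $p$ be uniform. For $\omega\in\mathcal W$, define
$$f_\omega=\sum_{\ell=1}^m\omega_\ell\,\mathbf 1_{A_{\omega_1\cdots\omega_\ell}}.$$
This function is constant on blocks. It is maximized on $B_\omega$, where it exceeds its mean by at least $L/8$.

If $z$ has label $ui_1\cdots i_k$, then
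$$f_\omega(z)-f_\omega(B_u)=\sum_{j\le k}i_j\,\mathbf 1\{\omega\text{ extends }ui_1\cdots i_j\}.$$
As a function of $\omega$, this has $L^2(\beta)$ norm at most
$$\sum_ji_j\sqrt{\beta(ui_1\cdots i_j)}\le\sqrt{\beta(u)}\sum_{j\ge1}2^{-(j-1)/2}\le4\sqrt{\beta(u)}.$$
For $S=\{x,y\}\cup B_u$, it follows that
$$\sum_\omega\beta(\omega)\operatorname{Var}_{p_S}(f_\omega)\le\frac{32\beta(u)}{|B_u|}\le\frac{128m}n.$$
Pairs within a block have variance zero.

Fix any design $\mu$. By Markov's inequality, the words with $\mathcal E_{p,\mu}(f_\omega)\le768m/n$ have weight at least $1/6$. Their blocks have $p$-mass at least $1/24$. For $x$ in such a block $B_\omega$, set $v_x=sf_\omega$ with $s=\sqrt{n/(768mT)}$. For all other $x$, set $v_x=0$.

Apply Lemma 3.5 with $\psi_u=\mathbf 1_{A_u}/m$ for nonempty $u$, and with $\Delta=sL/192$. The functions $v_x$ are admissible provided $smL\le1$.

Choose $T=\lfloor cnL^2/(m\varepsilon^2)\rfloor$, with $c$ small enough that $c_0\Delta\ge\varepsilon$. Then $smL=O(m\varepsilon)=o(1)$, because $m=o(\log n)$. Hence $q^*_{\mathcal S}(\varepsilon)>T$. Finally, $L^2/m=\Theta(\log n\log\log n)$. ∎

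## 5 Conclusion

A single parameter gives the coefficient of $1/\varepsilon^2$ for every learnable family, up to universal constants. Three questions remain open.

First, the bounds of Theorem 3.1 match only when $\varepsilon$ is below roughly $\rho/n^2$. We do not know whether $\rho$ governs every family at constant accuracy, where finding a good design may cost more than using it. Second, at constant accuracy our bounds place the worst hierarchically comparable family only between $n$ and $n\log^2n$. Third, we have counted queries only, and we make no claim that $\rho$ or the designs in Algorithm 1 can be computed efficiently.

## Appendix A: Technical Lemmas

**Lemma A.1 (Green functions).** Let $p$ have full support, and let $\mathcal D=\mathcal D_0+\operatorname{Var}_p/\tau$ for an energy $\mathcal D_0$ and $\tau>0$. There are functions $g_x$ with $\mathbb E_pg_x=0$ such that:

1. $\mathcal D(g_x,f)=f(x)-\mathbb E_pf$ for all $f$, and $R_x(p,\mathcal D)=\mathcal D(g_x)=g_x(x)$;
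2. $\sum_xp_x|g_x(z)|\le2\tau$ for every $z$;
3. $g_x$ is maximized at $x$.

*Proof.* Let $Qf(x)=p_x^{-1}\sum_yc_{xy}(f(x)-f(y))$, where $c$ are the conductances of $\mathcal D_0$. Then $-Q$ generates a chain reversible for $p$. So
$$K=(I+\tau Q)^{-1}=\int_0^\infty e^{-t}e^{-t\tau Q}\,dt$$
is a stochastic matrix that preserves $p$. Put $g_x(z)=\tau(K(z,x)/p_x-1)$.

We have $\mathbb E_pg_x=0$ and $(Q+I/\tau)g_x=\mathbf 1_x/p_x-1$. Taking the $L^2(p)$ inner product with $f$ gives the first identity in item 1, and Cauchy–Schwarz gives the formula for $R_x$. Item 2 holds because $\sum_x|K(z,x)-p_x|\le2$.

For item 3, let $k=K\mathbf 1_x$, so that $k+\tau Qk=\mathbf 1_x$. At a maximizer of $k$ we have $k>0$ and $Qk\ge0$, so the maximizer is $x$. ∎

**Lemma A.2 (Occupation times).** Consider a stationary, irreducible, reversible continuous-time chain with stationary law $p$ and Dirichlet form $\mathcal D$. The fraction of $[0,t]$ that it spends at $x$ has mean $p_x$ and variance at most $2p_x^2R_x(p,\mathcal D)/t$.

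*Proof.* Expand $\mathbf 1_x-p_x=\sum_ib_i\chi_i$ in orthonormal eigenfunctions of the generator, with eigenvalues $-\gamma_i<0$. The autocovariance at lag $s$ is $\sum_ib_i^2e^{-\gamma_is}$. The variance of the time average is therefore at most $\frac2t\sum_ib_i^2/\gamma_i$. By Cauchy–Schwarz,
$$\sum_i\frac{b_i^2}{\gamma_i}=\sup_f\frac{\operatorname{Cov}_p(\mathbf 1_x,f)^2}{\mathcal D(f)}=p_x^2R_x(p,\mathcal D).\qquad∎$$
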